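\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\widetilde{\Kh}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\SFH}{\operatorname{SFH}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hs}{\operatorname{span}}
\newcommand{\cx}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Khovanov homology and knot Floer homology for banded links}
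\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A banded link is a link with finitely many disjoint sites, at each of which two strands can be twisted. The sites may be knotted and linked in any way. For every banded link we determine the lattice of simultaneous twistings that Khovanov homology fails to see: it is generated by twists at nugatory sites and by opposite twists at coupled pairs of sites. This follows from a topological formula for the homological span of Khovanov homology under generic twisting. We also determine, up to an additive constant, the crossing numbers of the links obtained by inserting sufficiently twisted adequate tangles at non-nugatory sites. All of these results rest on a nonvanishing theorem for Khovanov homology with projectors, which we deduce from the rank inequality between Khovanov homology and knot Floer homology.
\end{abstract}

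\maketitle
\tableofcontents

\section{Introduction}

This paper is about the following question.

\begin{question}\label{q:main}
Which twisting operations on a link are invisible to Khovanov homology?
\end{question}

Extending a conjecture of Rasmussen \cite{Ras}, Baldwin, Levine, and Sarkar \cite{BLS} conjectured that every $l$-component link satisfies
\begin{equation}\label{eq:rank}
2^{l-1}\rank\rKh(L)\ \ge\ \rank\HFK(L).
\end{equation}
Dowlin \cite{Dow} proved this over $\mathbb{Q}$, and Nahm \cite[Corollary 1.4]{Nahm} proved it over $\Z_2$. The inequality is normally used to show that Khovanov homology detects a particular small link. In the other direction, there are infinite families of knots with the same Khovanov homology, such as those of Kanenobu \cite{Kan} and Watson \cite{Wat}; see also \cite{Lobb}. They are made by twisting two pairs of strands in opposite directions. We shall use \eqref{eq:rank} to show that, in a precise sense, two-strand twisting offers no other mechanism, however many sites are twisted at once.

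All homology groups in this paper have coefficients in $\Z_2$. Let $\sigma$ be the half twist on two strands whose $0$-resolution is the pair of parallel strands, and put $[r]=\{1,\dots,r\}$.

\begin{definition}
A \emph{banded link} $\LL=(L,D_1,\dots,D_r)$ is a link $L\subset S^3$ together with disjoint embedded disks $D_j$, the \emph{sites}, each meeting $L$ transversely in two points. For $n\in\Z^r$, let $L(n)$ be the result of inserting $\sigma^{n_j}$ at each $D_j$. To \emph{cut} a site is to replace its two strands by a cap and a cup, and then forget the disk. For $B\subset[r]$, let $\LL_B$ be the result of cutting all the sites outside $B$.

A site is \emph{nugatory} if it lies in an embedded sphere that misses the other sites and has no further intersections with the link. Two non-nugatory sites are \emph{coupled} if each becomes nugatory when the other is cut. A set $B\subset[r]$ is \emph{reduced} if $\LL_B$ has no nugatory site. We write $\RR$ for the family of reduced sets, which always contains $\varnothing$.
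\end{definition}

The \emph{span} of a link, $\hs(L)$, is the difference between the largest and smallest homological gradings in which $\Kh(L)$ is nonzero. It is a lower bound for the crossing number $c(L)$. Our answer to Question \ref{q:main} is as follows.

\begin{theorem}\label{thm:lattice}
Let $\LL$ be a banded link. Let $\Lambda\subset\Z^r$ be generated by the basis vectors $e_j$ with $j$ nugatory and the differences $e_i-e_j$ with $i,j$ coupled.
\begin{enumerate}
\item On each coset of $\Lambda$, the bigraded group $\Kh(L(n))$ takes only finitely many values, up to overall grading shifts.
\item If $v\notin\Lambda$, then $\hs(L(n+kv))$ grows linearly as $k\to\infty$, for every $n$ outside a bounded neighborhood of a finite union of hyperplanes.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:lattice} comes from a formula for the span. For $n\in\Z^r$ and $B\subset[r]$, write $n(B)=\sum_{j\in B}n_j$, and define a seminorm by
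\[
\norm{n}=\max_{B\in\RR}n(B)-\min_{B\in\RR}n(B).
\]
Call $n$ \emph{$C$-generic} if the maximum and the minimum are each attained by a single reduced set, and each differs by more than $C$ from the value on every other reduced set.

\begin{theorem}\label{thm:span}
For every banded link there is a constant $C$ such that
\[
\hs(L(n))\le\norm{n}+C
\]
for all $n\in\Z^r$, and $\hs(L(n))\ge\norm{n}-C$ for all $C$-generic $n$.
\end{theorem}

For the three twist regions of a pretzel link, the reduced sets are $\varnothing$ and the sets with at least two elements. For the Kanenobu knots the two sites are coupled, so $\norm{n}=|n_1+n_2|$. At the opposite extreme we have the following.

\begin{corollary}\label{cor:mixed}
Suppose that each site remains non-nugatory when all the others are cut. Then there is a constant $C$ such that $c(L(n))$ is within $C$ of $\sum_j|n_j|$ whenever all $|n_j|>C$.
\end{corollary}

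If the twists all have the same sign, the hypothesis can be weakened and the twists can be replaced by much more general tangles. For diagrams of $(2,2)$-tangles, let $X\cdot Y$ denote $X$ stacked above $Y$, and let $\operatorname{cr}(X)$ be the number of crossings. The \emph{closure} of $X$ joins the top endpoints to the bottom ones without new crossings.

\begin{theorem}\label{thm:adequate}
Let $\LL$ be a banded link with no nugatory site. There are integers $N$ and $a$ with the following property. For $j\in[r]$, let $T_j=\sigma^N\cdot A_j$ be a tangle diagram whose closure is adequate, for example reduced and alternating. Then the link $L(T)$ obtained by inserting each $T_j$ at $D_j$ satisfies
\[
\hs(L(T))=\sum_{j=1}^r\operatorname{cr}(T_j)+a.
\]
In particular, $c(L(T))-\sum_j\operatorname{cr}(T_j)$ is bounded independently of the tangles.
\end{theorem}

No assumption is made here on $L$ or on any of its diagrams. When $r=1$ and $T_1$ is a power of $\sigma$, the last statement gives the wrapping number two case of the stable crossing number conjecture of Baker and Motegi \cite{BM}.

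We now describe the proofs. Let $P$ be the categorified Jones--Wenzl projector on two strands, due to Cooper--Krushkal \cite{CK} and Rozansky \cite{Roz}, and let $C(\LL)$ be the complex obtained by inserting $P$ at every site. Splitting each twist into a copy of $P$ and a complementary piece gives a cube with one vertex for each $B\subset[r]$. Twisting only shifts these vertices relative to one another. The work lies in deciding which of them have nonzero homology.

\begin{theorem}\label{thm:nonvanishing}
The complex $C(\LL)$ is acyclic if and only if $\LL$ has a nugatory site.
\end{theorem}

To prove this, we surround each site with two rings, each having $m$ full twists. If $C(\LL)$ is acyclic, the Khovanov homology of the resulting link has rank $O(m^{2r-1})$. If no site is nugatory, its knot Floer homology has rank at least $m^{2r}$. These two estimates are incompatible with \eqref{eq:rank}. Thus we use only the numerical inequality, and need no information about the spectral sequence behind it.

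The closest earlier results concern a single site. Hedden--Watson \cite{HW} and Wang \cite{Wang} showed that Khovanov homology distinguishes the twistings of a nontrivial band joining a split link. Kotelskiy, Lidman, Moore, Watson, and Zibrowius \cite{KLMWZ} studied twisting at one site and the detection of split Conway tangles by means of immersed curves; Theorem \ref{thm:nonvanishing} is a counterpart of their detection result for many sites. The stabilization of Khovanov homology under twisting at several sites is well known; see for instance Lee \cite{Lee}. Passing to a satellite in order to extract a detection theorem from a rank inequality is an idea that appears in Hedden \cite{Hed}.

\begin{remark}
Some genericity is needed in Theorem \ref{thm:span}. The double twist links have $\norm{n}=|n_1|+|n_2|$, yet $L(0,k)$ is the unknot for every $k$. We have not classified the cancellations that can occur at non-generic vectors. In particular, we do not prove the stronger statement that the links of bounded twist number with a given Khovanov homology lie in finitely many families of Kanenobu--Watson type. Nor do we treat twisting on more than two strands.
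\end{remark}

\section{Khovanov homology for banded links}

\subsection{Nugatory sites}

We start with the topological facts that we need. Write $c_j=\partial D_j$.

\begin{lemma}\label{lem:cut}
Let $i\ne j$ be sites of $\LL$.
\begin{enumerate}
\item If $j$ is nugatory, then it remains so when $i$ is cut.
\item If $i$ is nugatory, and $j$ is nugatory once $i$ is cut, then $j$ is nugatory in $\LL$.
\end{enumerate}
Consequently, the non-nugatory sites form a reduced set that contains every other reduced set, and $\RR$ is closed under unions.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $S\supset D_i$ be a sphere showing that $i$ is nugatory, and let $L'$ be the link obtained by cutting $i$. Then $S$ misses $L'$, and $L$ is recovered from $L'$ by attaching a thin band along an arc $\tau$ that crosses $S$ once.

By hypothesis, $c_j$ bounds a disk $\Delta$ whose interior misses $L'$ and the remaining sites. Surgery along innermost disks of $S$ makes $\Delta$ disjoint from $S$. If $\Delta$ meets $\tau$, take the intersection point nearest to $S$, and tube $\Delta$ along $\tau$ to a parallel copy of $S$. The result is again such a disk, still disjoint from $S$, and it meets $\tau$ one time fewer. Eventually $\Delta$ misses $\tau$, and then $\Delta\cup D_j$ shows that $j$ is nugatory in $\LL$.

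By (1) and (2), cutting the nugatory sites one at a time creates no new ones, so the non-nugatory sites form a reduced set. The remaining assertions follow from (1).
\end{proof}

\begin{lemma}\label{lem:disk}
If some $c_j$ bounds a disk disjoint from $L$ and from the other circles $c_i$, then $\LL$ has a nugatory site.
\end{lemma}

\begin{proof}
Let $\Delta$ be such a disk. Since $\Delta$ and $D_j$ induce the same framing of $c_j$, we may assume that the interior of $\Delta$ meets $\bigcup_iD_i$ in circles. Choose $\Delta$ with the fewest circles. None of them bounds a disk in $D_i\smallsetminus L$, since surgery along an innermost such disk would lower the count. None encloses exactly one point of $D_i\cap L$, since it would then link $L$ an odd number of times while bounding a subdisk of $\Delta$. So each circle encloses both points.

Let $\Delta'\subset\Delta$ be an innermost disk, with $\Delta'=\Delta$ if there are no circles. Its boundary bounds a disk $D_i'\subset D_i$ containing $D_i\cap L$. Shrinking $D_i$ to $D_i'$ is an isotopy of banded links, and the sphere $\Delta'\cup D_i'$ shows that $i$ is nugatory.
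\end{proof}

\begin{lemma}\label{lem:lattice}
We have $\Lambda=\{v\in\Z^r\mid v(B)=0\text{ for all }B\in\RR\}$. Equivalently, $v\in\Lambda$ if and only if $\norm{v}=0$.
\end{lemma}

\begin{proof}
Let $B_0$ be the set of non-nugatory sites. For $j\in B_0$, let $J_j$ consist of $j$ and those $i\in B_0$ that become nugatory when $j$ is cut. Applying Lemma \ref{lem:cut} to $\LL_{[r]\smallsetminus\{j\}}$, we see that $B_0\smallsetminus J_j$ is the largest reduced set not containing $j$. Hence $i\in J_j$ exactly when every reduced set containing $i$ contains $j$. This relation is a preorder on $B_0$, and two distinct sites are equivalent exactly when they are coupled.

Every reduced set is a union of equivalence classes, so each $v\in\Lambda$ vanishes on $\RR$. Conversely, if $v$ vanishes on $\RR$, then $v(J_j)=v(B_0)-v(B_0\smallsetminus J_j)=0$ for all $j\in B_0$. The set $J_j$ is the union of the class of $j$ and the classes strictly below it. By induction on the preorder, $v$ sums to zero on every class, and so $v\in\Lambda$.
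\end{proof}

\subsection{Twists and projectors}\label{sec:proj}

For a tangle diagram $T$, let $\cx{T}$ be Bar-Natan's complex \cite{BN,BN2}, in the dotted category over $\Z_2$ in which two dots on one component give zero. We use the unnormalized gradings: a resolution with $p$ one-smoothings has homological degree $p$ and quantum shift $p$. For a link diagram, the homology is Khovanov homology \cite{Kho} with the homological grading raised by the number of negative crossings.

Every complex below is bounded below and has finitely many summands in each homological degree. Every filtration that we use is finite in each degree, so no convergence issues arise.

Let $I$ be the pair of vertical arcs and $E$ the other crossingless $(2,2)$-tangle. Let $s\colon I\to E$ and $s'\colon E\to I$ be the saddles, and let $x\colon E\to E$ be the sum of the dots on the two arcs. Then $ss'=x$, while $xs$, $s'x$, and $x^2$ vanish. Define
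\[
P=\bigl(I\xrightarrow{s}E\xrightarrow{x}E\xrightarrow{x}\cdots\bigr),
\qquad
Q=\bigl(E\xrightarrow{x}E\xrightarrow{x}\cdots\bigr).
\]
Here $P$ starts in degree $0$ and $Q$ in degree $1$, and the copy of $E$ in degree $i$ has quantum shift $2i-1$. So $Q$ is a subcomplex of $P$ with quotient $I$. We use two standard facts \cite{BN2,CK,Roz}.
\begin{enumerate}
\item[(P1)] Capping off either end of $P$ gives a contractible complex. In particular, $P\cdot E\simeq0$.
\item[(P2)] For $k\ge1$, up to an overall quantum shift,
\[
\cx{\sigma^k}\simeq\bigl(I\xrightarrow{s}E\xrightarrow{x}\cdots\xrightarrow{x}E\bigr),
\qquad
\cx{\sigma^{-k}}\simeq\bigl(E\xrightarrow{x}\cdots\xrightarrow{x}E\xrightarrow{s'}I\bigr),
\]
where both complexes occupy degrees $0,\dots,k$.
\end{enumerate}

For $k\in\Z$, let $Q_k$ be $Q$ shifted up by $k$ in homological degree and by $2k$ in quantum degree. Define $f_k\colon Q_k\to P$ to be the identity on each copy of $E$ in positive degree, $s'$ in degree $0$, and zero in negative degrees. The relations above show that $f_k$ is a chain map. The terms of $Q_k$ in positive degrees, together with their images, form a contractible subcomplex of the mapping cone. Dividing by it and comparing with (P2) gives
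\begin{equation}\label{eq:cone}
\cx{\sigma^k}\simeq\operatorname{Cone}(f_k\colon Q_k\to P)\qquad(k\in\Z),
\end{equation}
once the left side is shifted so that its term $I$ lies in bidegree $(0,0)$.

\subsection{The projector complex}

A \emph{diagram} $\DD$ of $\LL$ is a diagram of $L$ in which a neighborhood of each site is drawn as a box containing $I$, with no other strand crossing the box. Every banded link has one. Given complexes $X_1,\dots,X_r$ of $(2,2)$-tangles, let $\DD(X_1,\dots,X_r)$ be the complex of vector spaces obtained by putting $X_j$ in the $j$th box and resolving all the other crossings. This operation respects homotopy equivalences, shifts, and mapping cones in each variable. Define
\[
C(\LL)=\DD(P,\dots,P).
\]

\begin{lemma}\label{lem:invariant}
Whether $C(\LL)$ is acyclic does not depend on the diagram.
\end{lemma}

\begin{proof}
By (P2), $\cx{\sigma^k}$ is equivalent to the quotient of $P$ by its terms of degree greater than $k$. So $C(\LL)$ and $\DD(\cx{\sigma^k},\dots,\cx{\sigma^k})$ have the same homology in degrees less than $k$. Therefore $C(\LL)$ is acyclic exactly when the lowest degree of the homology of the latter complex tends to infinity with $k$.

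Orient $L$ and take $k$ even. The number of negative crossings inside the boxes depends only on $k$ and the oriented banded link, while the number outside does not depend on $k$. Changing the diagram therefore shifts the lowest degree by a constant independent of $k$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
If $\LL$ has a nugatory site, then $C(\LL)$ is acyclic.
\end{lemma}

\begin{proof}
Choose a diagram in which the sphere through the nugatory site projects to a horizontal line. The part of the diagram above this box is a tangle with two endpoints, which may contain other boxes. After inserting projectors and removing circles, it becomes a complex whose terms are sums of caps. Filter by the degree in this complex. Each quotient contains a capped copy of $P$, and is acyclic by (P1).
\end{proof}

\section{Background on sutured Floer homology}

\subsection{Surface decompositions}

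We use the following results of Juh\'asz on the sutured Floer homology of balanced sutured manifolds.
\begin{enumerate}
\item[(S1)] If $(M,\gamma)$ is the exterior of a link $L$, with two meridional sutures on each boundary torus, then $\SFH(M,\gamma)\cong\HFK(L)$ \cite{Juh1}.
\item[(S2)] Suppose $(M,\gamma)$ is decomposed along a surface with no closed components, each of whose boundary circles crosses the sutures essentially. Then the sutured Floer homology of the resulting manifold is a direct summand of $\SFH(M,\gamma)$ \cite[Theorem 1.3]{Juh2}.
\item[(S3)] If $(M,\gamma)$ is taut, then $\SFH(M,\gamma)\ne0$ \cite[Theorem 1.4]{Juh2}. Here \emph{taut} means that $M$ is irreducible and $R(\gamma)$ is incompressible and norm-minimizing.
\item[(S4)] The rank of $\SFH$ is multiplicative under disjoint union. The rank for a connected sum of two sutured manifolds is twice the product of their ranks \cite[Proposition 9.15]{Juh1}.
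\item[(S5)] A solid torus with two parallel sutures, each running $m\ge1$ times along the core, has $\SFH$ of rank $m$ \cite[Proposition 9.1]{Juh3}.
\end{enumerate}

We also use Gabai's decomposition of a plumbing \cite{Gab}; see the proof of \cite[Corollary 8.8]{Juh2}. Suppose $\Sigma$ is the plumbing of $\Sigma'$ and $\Sigma''$ along a square in a sphere $S$. The complement of the square in $S$ gives a disk in the sutured complement of $\Sigma$, meeting the suture four times. For one orientation of this disk, decomposing along it yields the disjoint union of the sutured complements of $\Sigma'$ and $\Sigma''$. The construction takes place near $S$, so it is unaffected by other link components that miss $S\cup\Sigma$.

\subsection{Rings}\label{sec:rings}

Let $D$ be a disk meeting two parallel strands transversely, and let $A\subset D$ be a thin collar of $\partial D$. For $m\ge1$, let $H_m$ be an unknotted annulus with $m$ full twists, lying in a small ball. Plumb $H_m$ to $A$ along a square that runs across $A$. Call the resulting genus one surface $\Sigma_m$, and call its boundary a \emph{ring}.

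A ring is a band sum of the two components of $\partial A$. If the two strands are withdrawn from $D$, the inner component bounds a disk that misses the band, and the ring becomes a split unknot.

Let $G_m$ be the tangle consisting of $I$ and two rings, built from two parallel copies of $D$. It has two properties that we shall need.
\begin{enumerate}
\item[(G1)] $G_m$ has a diagram with two twist regions of $2m$ crossings each, and is otherwise independent of $m$.
\item[(G2)] $E\cdot G_m$ is isotopic to the split union of $E$ and a two-component unlink.
\end{enumerate}
Let $L_m$ be the link obtained from $\LL$ by inserting $G_m$ at every site. Its number of components does not depend on $m$.

\begin{proposition}\label{prop:lower}
If $\LL$ has no nugatory site, then $\rank\HFK(L_m)\ge m^{2r}$.
\end{proposition}

\begin{proof}
The $2r$ copies of $\Sigma_m$ are disjoint from each other and from $L$. Decompose the exterior of $L_m$, with meridional sutures, first along these surfaces and then along the $2r$ disks given by the plumbings. We obtain $2r$ copies of the sutured complement of $H_m$, each a solid torus as in (S5), together with one more piece $(M,\gamma)$.

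The manifold $M$ is the exterior of the link $L^+$ consisting of $L$ and two parallel copies of each $c_j$. There are two meridional sutures on each component of $L$, and two longitudinal sutures on each of the other components. By (S1), (S2), (S4), and (S5),
\[
\rank\HFK(L_m)\ge m^{2r}\rank\SFH(M,\gamma).
\]

It remains to show that $\SFH(M,\gamma)\ne0$. Write $L^+$ as a split union of non-split links, so that $M$ is the connected sum of their exteriors. By (S3) and (S4), it suffices to check that each of these exteriors is taut. Each is irreducible. In each, $R(\gamma)$ is a union of annuli, so it is norm-minimizing, and it is incompressible unless a suture bounds a disk. A meridian never bounds a disk. If a longitudinal suture does, then a copy of some $c_j$ is a split unknot in $L^+$, and Lemma \ref{lem:disk} produces a nugatory site. This is contrary to our hypothesis.
\end{proof}

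\section{The cube of projectors}

\subsection{Nonvanishing}

We first establish the upper bound that goes with Proposition \ref{prop:lower}. Implied constants may depend on the diagram $\DD$, but not on $m$.

\begin{proposition}\label{prop:upper}
If $r\ge1$ and $C(\LL)$ is acyclic, then $\rank\Kh(L_m)=O(m^{2r-1})$.
\end{proposition}

\begin{proof}
Apply (P2) to the two twist regions in (G1), resolve the remaining crossings, and remove circles. This gives a complex $Z\simeq\cx{G_m}$ that consists of $O(m^2)$ copies of $I$ and $E$, in homological degrees between $0$ and $O(m)$. By (G2), the complex $E\cdot Z$ is homotopy equivalent to four copies of $E$, lying in a single nonnegative homological degree.

Consider $Y=\DD(P\cdot Z,\dots,P\cdot Z)$, filtered by the degrees in the $r$ copies of $Z$. Each quotient is a sum of shifts of complexes $\DD(P\cdot X_1,\dots,P\cdot X_r)$ with $X_j\in\{I,E\}$. Such a complex is contractible by (P1) if some $X_j$ is $E$, and otherwise it is $C(\LL)$. Hence $Y$ is acyclic.

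Next, filter $Y$ using the subcomplex $Q\cdot Z\subset P\cdot Z$ in each box. The quotients are the complexes $Y_S$, for $S\subset[r]$, which have $Q\cdot Z$ in the boxes of $S$ and $Z$ in the others. The complex $Y_\varnothing$ is a quotient of $Y$, and its homology is $\Kh(L_m)$. It is supported in degrees at most $bm$, for some constant $b$. Since $Y$ is acyclic,
\begin{equation}\label{eq:window}
\rank\Kh(L_m)\le\sum_{S\ne\varnothing}\ \sum_{i\le bm+1}\rank H^i(Y_S).
\end{equation}

Finally, filter $Y_S$ by the degrees $k_j\ge1$ in the copies of $Q$, for $j\in S$. The quotient indexed by $(k_j)$ has $E\cdot Z$ in the boxes of $S$ and $Z$ in the others, and is shifted up by $\sum_jk_j$. Its homology has total rank $O(m^{2(r-|S|)})$ and lies in degrees at least $\sum_jk_j$. Only $O(m^{|S|})$ of these quotients can contribute in degrees at most $bm+1$. So the inner sum in \eqref{eq:window} is $O(m^{2r-|S|})$, and $|S|\ge1$.
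\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
One direction is Lemma \ref{lem:vanishing}. For the other, suppose that no site is nugatory. If $r=0$, the homology of $C(\LL)$ is $\Kh(L)\ne0$. Suppose that $r\ge1$ and that $C(\LL)$ is acyclic. Over $\Z_2$, reduced Khovanov homology has half the rank of the unreduced theory \cite{Shu}. So \eqref{eq:rank} and Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
m^{2r}\le\rank\HFK(L_m)\le2^{l-1}\rank\Kh(L_m)=O(m^{2r-1}),
\]
where the number $l$ of components of $L_m$ is independent of $m$. This is impossible for large $m$.
\end{proof}

\subsection{Construction of the cube}

For $B\subset[r]$, let $M_B$ be the complex obtained from $\DD$ by putting $P$ in the boxes of $B$ and $Q$ in the others.

\begin{lemma}\label{lem:vertices}
The homology of $M_B$ is nonzero if and only if $B$ is reduced.
\end{lemma}

\begin{proof}
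With $E$ in place of each $Q$, the complex would be $C(\LL_B)$. By Theorem \ref{thm:nonvanishing}, it suffices to show that replacing $E$ by $Q$ in one box does not affect acyclicity. Let $Y$ and $Y'$ be the complexes before and after the replacement. The degree in $Q$ gives a spectral sequence converging to $H(Y')$. Its $E_1$ page has a copy of $H(Y)$ in each column $p\ge1$, and $d_1$ is induced by $x$. So if $Y$ is acyclic, then so is $Y'$.

Otherwise, let $i$ be the lowest degree with $H^i(Y)\ne0$. Since $x^2=0$, some nonzero class in $H^i(Y)$ is killed by $x$. Place it in the first column. The higher differentials take it to subquotients of groups $H^{i'}(Y)$ with $i'<i$, which vanish. No differential enters the first column. Hence $H(Y')\ne0$.
\end{proof}

By \eqref{eq:cone}, the Khovanov complex of $L(n)$ is homotopy equivalent, up to an overall shift, to
\[
X(n)=\DD\bigl(\operatorname{Cone}(f_{n_1}),\dots,\operatorname{Cone}(f_{n_r})\bigr).
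\]
This is an iterated mapping cone over a cube whose vertices are the subsets of $[r]$. The complex at the vertex $B$ is $M_B$, shifted up in bidegree by
\begin{equation}\label{eq:shift}
\bigl(n([r])-n(B)\bigr)\cdot(1,2)-(r-|B|,\,0).
\end{equation}

Let $\mu(n)$ and $\nu(n)$ be the lowest and highest degrees of the homology of $X(n)$, so that $\hs(L(n))=\nu(n)-\mu(n)$.

\begin{proposition}\label{prop:extremes}
There are integers $\alpha_B$ and $\beta_B$, for $B\in\RR$, such that for all $n$,
\begin{align*}
\mu(n)&\ge n([r])-\max_{B\in\RR}\bigl(n(B)+\alpha_B\bigr),\\
\nu(n)&\le n([r])-\min_{B\in\RR}\bigl(n(B)+\beta_B\bigr).
\end{align*}
Each inequality is an equality if its extremum is attained by one set $B$, and the values for all other reduced sets differ from it by at least $2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vertices}, only the reduced vertices of the cube have homology. For $B\in\RR$, let $m_B$ be the lowest degree of $H(M_B)$, and put $\alpha_B=r-|B|-m_B$. By \eqref{eq:shift}, the homology at the vertex $B$ begins in degree $n([r])-n(B)-\alpha_B$. This proves the first inequality. If the homology at one vertex begins at least two degrees below that at all the others, then its lowest group survives the spectral sequence of the cube, and equality holds.

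For the second inequality, pass to the mirror diagram $\DD^*$, which has the same reduced sets. The mirror of $L(n)$ is obtained from $\DD^*$ by twisting by $-n$, and mirroring dualizes the Khovanov complex \cite{Kho}. Recall that in each box the term $I$ has been placed in degree $0$. It follows that $\nu(n)=c_0-\mu^*(-n)$, where $c_0$ is the number of crossings of $\DD$ and $\mu^*$ is the function $\mu$ for $\DD^*$. Now apply the first part to $\DD^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Take $C=2+2\max_{B\in\RR}\max(|\alpha_B|,|\beta_B|)$. Subtracting the two inequalities of Proposition \ref{prop:extremes} gives the upper bound. If $n$ is $C$-generic, both inequalities are equalities, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Fix $n$, and let $w\in\Lambda$. By Lemma \ref{lem:lattice}, $w(B)=0$ for all $B\in\RR$. So by \eqref{eq:shift}, the reduced vertices of $X(n+w)$ are those of $X(n)$, all shifted by the same bidegree $w([r])\cdot(1,2)$. Undo this shift. By Proposition \ref{prop:extremes}, the homology of $X(n+w)$ then lies in a finite range of homological degrees that is independent of $w$. In that range, its rank in each bidegree is at most the corresponding rank for a fixed finite-dimensional space, namely the sum of the homologies at the vertices of $X(n)$. Only finitely many bigraded vector spaces satisfy these bounds. This proves (1).

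Now let $v\notin\Lambda$, so that $\norm{v}>0$ by Lemma \ref{lem:lattice}. Suppose that $|n(B)-n(B')|>C$ for all distinct $B,B'\in\RR$; this excludes only a bounded neighborhood of finitely many hyperplanes. Then $n+kv$ satisfies the same inequalities for all large $k$, and in particular it is $C$-generic. Theorem \ref{thm:span} gives
\[
\hs(L(n+kv))=k\norm{v}+O(1),
\]
which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
Every singleton is reduced, so by Lemma \ref{lem:cut} every subset of $[r]$ is reduced. Thus $\norm{n}=\sum_j|n_j|$, and $n$ is $C$-generic when all $|n_j|>C$. For such $n$,
\[
\sum_j|n_j|-C\ \le\ \hs(L(n))\ \le\ c(L(n))\ \le\ \sum_j|n_j|+c_0 .
\]
Enlarging $C$ completes the proof.
\end{proof}

\subsection{Adequate tangles}

Recall that a link diagram is \emph{adequate} if, in both the all-$0$ and the all-$1$ resolution, the two arcs at each crossing lie on different circles \cite{LT}. The following proof combines Theorem \ref{thm:nonvanishing} with the usual argument that an extremal generator of an adequate diagram survives in homology \cite{Kho2}.

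\begin{proof}[Proof of Theorem \ref{thm:adequate}]
By Theorem \ref{thm:nonvanishing}, $C(\LL)$ has nonzero homology. Let $h$ be its lowest degree, and let $h^*$ be the lowest degree of the homology of $\DD^*(E,\dots,E)$. Both are nonnegative. Fix $N>\max(h,h^*)+1$. We shall show that the homology of the diagram of $L(T)$ begins in degree $h$, and that the homology of its mirror begins in degree $h^*$. By duality, this gives
\[
\hs(L(T))=\sum_j\operatorname{cr}(T_j)+c_0-h-h^*,
\]
as required. The statement about crossing numbers then follows as in Corollary \ref{cor:mixed}.

We begin with $L(T)$. Since $N>h$, we may replace each $\cx{\sigma^N}$ by $P$ without changing the homology in degrees at most $h$. Filter $\DD(P\cdot\cx{A_1},\dots,P\cdot\cx{A_r})$ by the number $p$ of one-smoothings in the $A_j$. By (P1), a resolution contributes to the $E_1$ page only if it turns every $A_j$ into $I$ together with some circles. Its contribution is then $H(C(\LL))$, tensored with one copy of $\Kh(\text{unknot})$ for each circle and raised by $p$ in quantum degree. In particular, there is no homology in total degree less than $h$.

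Adequacy at the crossings of $\sigma^N$ implies that the all-$0$ resolution of each $A_j$ is $I$ together with circles. Let $k$ be the total number of these circles, and let $q_0$ be the lowest quantum degree of $H^h(C(\LL))$. Then the column $p=0$ contains a nonzero class of bidegree $(h,q_0-k)$. Adequacy at the crossings of $A_j$ implies that changing one smoothing either produces $E$ or lowers the number of circles by one. So in the column $p=1$, the part coming from $H^h(C(\LL))$ lies in quantum degrees at least $q_0-k+2$. Our class is therefore killed by $d_1$. The higher differentials vanish on it because $C(\LL)$ has no homology below degree $h$, and nothing maps to the first column. Hence the class survives.

Now consider the mirror, which has $\sigma^{-N}\cdot A_j^*$ in the $j$th box of $\DD^*$. Replace $\cx{\sigma^{-N}}$ by the complex in (P2), and filter by the total homological degree $p$ inside the boxes. Terms involving the final $I$ of (P2) have degree at least $N>h^*+1$, and play no role. Every other term has $E$ together with some circles in each box. It contributes the homology of $\DD^*(E,\dots,E)$, tensored with one copy of $\Kh(\text{unknot})$ for each circle. So there is no homology in total degree less than $h^*$.

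A term with $p=1$ arises from the term with $p=0$ in one of two ways. We may move to the second copy of $E$ in (P2), which raises the quantum shift by $2$. Or we may change one smoothing of some $A_j^*$, which raises the quantum shift by $1$ and, by adequacy, removes a circle. In both cases the lowest quantum degree goes up by $2$. As before, a class of lowest quantum degree in column $0$ and homological degree $h^*$ survives.
\end{proof}

\end{document}
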